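\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\Gt}{\mathrm G_2}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\Re}{\operatorname{Re}}
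\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rem}[1]{\medskip\noindent\emph{#1.}\ }

\title{Calibrated Embeddings without Topological Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An oriented Riemannian $m$-manifold is isometric to a special Lagrangian
submanifold of some Calabi--Yau $m$-fold if and only if it is real analytic.
The same condition characterizes the metrics on coassociative, associative and
Cayley submanifolds. Neither compactness nor the triviality of any bundle is
needed. The normal connection and the second fundamental form can be
prescribed, and the ambient space can be made either to inherit all symmetries
or to have full holonomy. In general it cannot be taken compact.

The proof rests on a version of the Cartan--K\"ahler theorem that adds all
normal directions at once.
\end{abstract}

\maketitle

\setcounter{section}{-1}
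\section{Introduction}
\setcounter{subsection}{-1}

\subsection{The embedding problem}
A \emph{calibration} on a Riemannian manifold is a closed $p$-form whose
restriction to each oriented tangent $p$-plane is at most the volume form. An
oriented submanifold on which it equals the volume form is \emph{calibrated},
and is then minimal. Harvey and Lawson \cite{HL} found four such geometries in
Ricci-flat manifolds of special holonomy: special Lagrangian, coassociative,
associative and Cayley. Ricci-flat metrics are real analytic in harmonic
coordinates \cite{DK}, and so are their minimal submanifolds. In all four
cases the induced metric is therefore real analytic. The embedding problem asks
whether there is any further restriction. The ambient manifold is not required
to be complete.

Bryant \cite{Br2} showed that there is none for closed oriented $3$-manifolds
in the special Lagrangian case, and none for closed oriented $4$-manifolds with
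trivial $\Lambda^2_+$ in the coassociative case. For parallelizable manifolds
he also indicated how to treat higher dimensions and how to prescribe the
second fundamental form. He asked whether the triviality hypotheses are needed.
Doicu \cite{Do} settled the special Lagrangian case for closed manifolds of
Euler characteristic zero. Robles and Salur \cite{RS} obtained associative
embeddings of closed oriented $3$-manifolds, and Cayley embeddings when
$\Lambda^2_+$ is trivial. Conti \cite{Co} proved a general embedding theorem
for trivial normal bundles. These arguments thicken the submanifold along one
normal vector field at a time, which is the source of their topological
hypotheses. Other normal bundles have been reached for special metrics, such as
compact rank one symmetric spaces \cite{St}, K\"ahler metrics \cite{Fe,Ka} and
self-dual Einstein metrics \cite{BS}.

This article shows that analyticity is the only restriction, in all four
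geometries and in every dimension (Theorem~\ref{thm:cal}). In particular, each
oriented real analytic Riemannian manifold is the real locus of a Calabi--Yau
manifold, and each one of dimension $4$ is the fixed locus of an anti-$\Gt$
involution. The normal bundle, its connection and the second fundamental form
may be prescribed, subject only to the evident algebraic conditions, and the
holonomy may be taken to be all of $\SU(m)$, $\Gt$ or $\Spin(7)$.

Calibrated submanifolds are a special case of a wider statement. An analytic
$\Gt$- or $\Spin(7)$-structure given along an arbitrary submanifold has a
torsion-free extension exactly when its forms pull back to closed forms
(Theorem~\ref{thm:ext}). This was known for hypersurfaces
\cite{Hi,Br3,AMM} and in cases with trivial normal bundle \cite{Co,Re}. It
follows in turn from a Cartan--K\"ahler theorem in arbitrary codimension
(Theorem~\ref{thm:CK}). There the integral manifold is built as a power series
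in the normal variables, each term being the smallest solution of a linear
equation. No frames are chosen, so nothing has to be patched. The main work is
to find a rotation invariant meaning of `smallest' for which the series
converges. Finally, Theorem~\ref{thm:no} shows that the ambient space cannot in
general be compact, and that for special Lagrangian surfaces it cannot in
general be complete.

From now on `analytic' means real analytic, and manifolds are connected and
second countable. By theorems of Grauert and Cartan \cite{Gr,Ca}, an analytic
manifold embeds analytically in a Euclidean space, and an analytic affine
bundle has an analytic section through any given point.

\subsection{The four calibrations}\label{ss:models}

\subsubsection{The models}
Let $\omega_0$ and $\Upsilon_0$ be the standard K\"ahler form and holomorphic
volume form on $\C^m$, $m\ge2$. On $\R^7=\R^4\oplus\R^3$ put
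\[
\phi_0=dx^{567}-dx^5\wedge(dx^{12}+dx^{34})-dx^6\wedge(dx^{13}+dx^{42})
-dx^7\wedge(dx^{14}+dx^{23})
\]
and $\psi_0=*\phi_0$. On $\R^8=\R\oplus\R^7$ put
$\Psi_0=dx^0\wedge\phi_0+\psi_0$. Each geometry is described by a tuple
$\Phi_0$ of real forms on $\R^n$, its stabilizer $G\subset\SO(n)$ in
$\GL(n,\R)$, and a calibrated plane $T$ with stabilizer $K\subset G$:
\[
\begin{array}{l|ccccc}
 & \Phi_0 & G & \text{calibration} & T & K\\ \hline
\text{special Lagrangian} & (\omega_0,\Re\Upsilon_0,\Im\Upsilon_0) & \SU(m)
 & \Re\Upsilon_0 & \R^m & \SO(m)\\
\text{coassociative} & (\phi_0,\psi_0) & \Gt & \psi_0 & \R^4 & \SO(4)\\
\text{associative} & (\phi_0,\psi_0) & \Gt & \phi_0 & \R^3 & \SO(4)\\
\text{Cayley} & \Psi_0 & \Spin(7) & \Psi_0 & \R^4 & \Sp(1)^3/\pm1
\end{array}
\]
The group $G$ is transitive on calibrated planes \cite{HL}. The homomorphism
$K\to\SO(T)$ is an isomorphism in the first two cases. In the last two it has a
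right inverse, supplied by $\SO(3)\subset\SU(3)\subset\Gt$ and
$\SO(4)\subset\Gt\subset\Spin(7)$.

A \emph{$G$-structure} on a vector bundle of rank $n$ is a tuple $\Phi$ of
forms that is equivalent to $\Phi_0$ on each fiber. It determines a metric. A
$G$-structure on a tangent bundle is torsion-free if and only if $d\Phi=0$; see
\cite{Br1} and \cite[\S0.5]{Br2}. Define the \emph{conjugate} structure
$\Phi^\dagger$ to be $(-\omega,\Re\Upsilon,-\Im\Upsilon)$, $(-\phi,\psi)$ or
$\Psi$, according to $G$. The reflection $\sigma=1_T\oplus(-1_{T^\perp})$ takes
$\Phi_0$ to $\Phi_0^\dagger$ in the first two cases and fixes $\Phi_0$ in the
last two. Hence it normalizes $G$, and the simple Lie algebra $\fg$ has a
symmetric decomposition
\[
\fg=\fk\oplus\fp,\qquad \fp\subset T\wedge T^\perp\subset\Lambda^2\R^n .
\]

\subsubsection{Data along a submanifold}
Let $\nu$ be a vector bundle over a manifold $L$, and let $\Phi$ be a
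$G$-structure on $TL\oplus\nu$ for which the summands are orthogonal. A
connection $\nabla$ on $TL\oplus\nu$ is \emph{compatible} if
\[
\nabla\Phi=0\qquad\text{and}\qquad \nabla_vw-\nabla_wv=[v,w]
\]
for all vector fields $v,w$ on $L$. A \emph{symmetry} of $(\nu,\Phi,\nabla)$ is
a bundle automorphism of $\nu$, covering a diffeomorphism of $L$, that
preserves $\nabla$ and takes $\Phi$ to $\Phi$ or to $\Phi^\dagger$.

If $(L,g)$ is oriented and Riemannian, $TL$ is calibrated, $\Phi$ induces $g$,
and $\nabla$ is compatible, call $(\nu,\Phi,\nabla)$ a \emph{calibrated datum}
on $(L,g)$. Every calibrated submanifold inherits one, with $\nabla$ the
ambient Levi-Civita connection. The $\fk$-part of $\nabla$ is the sum of the
Levi-Civita connection of $g$ and the normal connection. The $\fp$-part is the
second fundamental form $\II$, which can be any section of the bundle with
fiber $(T^*\otimes\fp)\cap(S^2T^*\otimes T^\perp)$.

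Every oriented $(L,g)$ of dimension $\dim T$ has a \emph{standard} datum, with
$\II=0$. It is associated to the oriented orthonormal frame bundle and its
Levi-Civita connection by the homomorphism $\SO(T)\to K$. Its normal bundle is
$TL$ in the special Lagrangian case and $\Lambda^2_+$ in the coassociative
case. Every orientation preserving isometry of $L$ gives a symmetry of it.

\subsection{Cartan--K\"ahler theory}\label{ss:CK}
An \emph{analytic differential ideal} on a manifold $S$ is a graded ideal
$\cI\subset\Omega^*(S)$ that is closed under $d$ and is locally generated, as
an algebraic ideal, by a finite tuple $\varphi$ of analytic forms of positive
degree. Tangent subspaces and submanifolds on which $\varphi$ vanishes are
\emph{integral}. Write $V_j(\cI)\subset\Gr_j(TS)$ for the set of integral
elements of dimension $j$.

An element $E\in V_j(\cI)$ is \emph{ordinary} if, near $E$, the set $V_j(\cI)$
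is cut out by $j$-forms in $\cI$ that have independent differentials as
functions on the Grassmannian. In that case $V_j(\cI)$ is an analytic
submanifold near $E$, and its tangent space at $E$ is the kernel of the
derivative of $P\mapsto\varphi|_P$. The \emph{polar space} of $E$ is
$H(E)=\{v:(v\hook\varphi)|_E=0\}$. An ordinary $E$ is \emph{regular} if
$\dim H$ is constant near $E$ in $V_j(\cI)$.

Two standard facts will be used; see \cite[Ch.~III]{BCG} or
\cite[\S0.4]{Br2}. First, an integral element that contains a regular one as a
hyperplane is ordinary. Second (Cartan's test), let $E_0\subset\dots\subset E_n$
be integral elements with $\dim E_i=i$, and suppose that $V_n(\cI)$ is a
submanifold near $E_n$. Then its codimension is at least
$\sum_{i<n}\codim H(E_i)$, and if equality holds, then $E_0,\dots,E_{n-1}$ are
regular.

\subsection{$G$-structures and ideals}\label{ss:G}
Let $M$ be an analytic $n$-manifold and $S\to M$ the bundle whose sections are
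the $G$-structures on $M$. It carries a tautological tuple of forms
$\widehat\Phi$. Let $\cI$ be generated by $d\widehat\Phi$, so that a section is
torsion-free exactly when its graph is integral.

Choose coordinates on $M$ in which a given point of $S$ is $(0,\Phi_0)$. The
vertical tangent space there is
\[
\fa=\mathfrak{gl}(n,\R)\cdot\Phi_0
=\operatorname{span}\{\eta\wedge(v\hook\Phi_0):\eta\in\Lambda^1,\ v\in\R^n\}.
\]
An $n$-plane transverse to the fiber is the graph of some
$\sum dx^i\otimes a_i\in\Lambda^1\otimes\fa$, and $d\widehat\Phi$ restricts to
it as $\sum dx^i\wedge a_i$. So the transverse integral $n$-planes form a
submanifold of codimension $\dim(\Lambda^1\wedge\fa)$. The surjection
$\Lambda^1\otimes\mathfrak{gl}(n,\R)\to\Lambda^1\wedge\fa$ factors through
$\Lambda^2\otimes\R^n\cong\Lambda^1\otimes\mathfrak{so}(n)$ and kills
$\Lambda^1\otimes\fg$. The codimension is therefore at most
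$n\dim(\mathfrak{so}(n)/\fg)$.

If $E$ is a transverse integral $n$-plane and $E'\subset E$ lies over
$V\subset\R^n$, then $H(E')=E\oplus\{a\in\fa:a|_V=0\}$, which has codimension
$c(V)=\dim(\fa|_V)$. By Cartan's test, the proper subspaces of $E$ over a
complete flag $(V_i)$ in $\R^n$ are all regular as soon as
\begin{equation}\label{eq:test}
c(V_0)+\dots+c(V_{n-1})\ge n\dim(\mathfrak{so}(n)/\fg).
\end{equation}
The following counts are essentially those of \cite{Br1,Br2,Co}.

\begin{proposition}\label{prop:reg}
Let $E$ be a transverse integral $n$-plane and let $E'\subsetneq E$ lie over
$V$. If $G$ is $\Gt$ or $\Spin(7)$, then $E'$ is regular. If $G=\SU(m)$, then
$E'$ is regular provided that $V$ spans $\C^m$ over $\C$.
\end{proposition}

\begin{proof}
For $\Spin(7)$, the space $\fa$ contains all anti-self-dual $4$-forms
\cite{Br1}, and these restrict onto the $4$-forms of any hyperplane. So every
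flag has $c(V_i)=\binom i4$ for $i\le7$. The sum is $56=8\cdot7$.

For $\Gt$, the values $c(\R^5)=15$ and $c(\R^6)=28$ are computed in
\cite[\S2]{Br2}, and $\Gt$ is transitive on $5$-planes and on $6$-planes. As
$15=\binom53+\binom54$, the space $\fa$ restricts onto
$\Lambda^3V^*\oplus\Lambda^4V^*$ whenever $\dim V\le5$. So every flag has sum
$1+5+15+28=7\cdot7$.

For $\SU(m)$, put $V$ in a flag for which $V_m$ spans $\C^m$. The orbit of
$\omega_0$ is open, so $c(V_i)\ge\binom i2$. For $0\le j<m$, choose complex
linear coordinates in which $V_{m+j}=\C^j\oplus\R^{m-j}$. The variations of
$\Upsilon_0|_{V_{m+j}}$ fill the tangent space to the cone of decomposable
complex $m$-forms, which has real dimension $2(mj+1)$. The algebra
$\mathfrak{sl}(m,\C)$ fixes $\Upsilon_0$ and varies $\omega_0$ by all primitive
real $(1,1)$-forms. The form $i\,dz^m\wedge d\bar z^m$ is not primitive and
vanishes on $V_{m+j}$, so primitivity does not constrain the restrictions. The
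real $(1,1)$-forms that vanish on $V_{m+j}$ correspond to the real symmetric
forms on $\R^{m-j}$. Hence the sum in \eqref{eq:test} is at least
\[
\binom m3+\sum_{j=0}^{m-1}\Bigl(2(mj+1)+m^2-\binom{m-j+1}2\Bigr)
=2m(m^2-m+1),
\]
which is the required number.
\end{proof}

\section{Extension of Integral Manifolds}

\begin{theorem}\label{thm:CK}
Let $\cI$ be an analytic differential ideal on $S$ and let $X^p\subset S$ be an
analytic integral manifold. Let $E\subset TS|_X$ be an analytic subbundle of
rank $n>p$ that contains $TX$ and whose fibers are integral elements. Suppose
that
\begin{equation}\tag{$*$}
\text{for each $x\in X$, every subspace $E'$ with
$T_xX\subseteq E'\subsetneq E_x$ is regular.}
\end{equation}
Then there is an analytic integral manifold $Y^n\supset X$ with $TY|_X=E$.
Given an analytic Riemannian metric on $S$, the germ of $Y$ along $X$ can be
chosen invariant under all isometries that preserve $\cI$, $X$ and $E$.
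\end{theorem}

The proof occupies \S\S\ref{ss:norm}--\ref{ss:conv}. Fix an analytic metric on
$S$. Together with its Levi-Civita connection, it induces one on $\Gr_n(TS)$.
Split $TS|_X=TX\oplus\nu\oplus W$ orthogonally, with $E=TX\oplus\nu$, and let
$r=n-p$. The manifold $Y$ will be parametrized by
\begin{equation}\label{eq:graph}
\Gamma_u(x,y)=\exp_x\bigl(y+u(x,y)\bigr),\qquad x\in X,\ y\in\nu_x,\qquad
u=u_2+u_3+\cdots,
\end{equation}
where $u_k(x,\cdot):\nu_x\to W_x$ is a homogeneous polynomial of degree $k$.
The letter $C$ denotes constants that do not depend on $k$.

\subsection{A norm on polynomials}\label{ss:norm}
Let $\cP_k$ be the space of homogeneous polynomials of degree $k$ on Euclidean
$\R^r$. Let $\|q\|$ be the $L^2$ norm for the invariant probability measure on
the unit sphere $\Sigma$. The pairing $(f,q)=q(\partial)f/k!$ on $\cP_k$ is
symmetric and nondegenerate. Writing $y$ for the variable of $f$ and $\xi$ for
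that of $q$, one has
\begin{equation}\label{eq:pair}
\bigl((\xi\cdot y)^k,q\bigr)=q(\xi),\qquad
(\partial_jf,q')=k\,(f,\xi_jq'),\qquad
(y_jf',q)=\tfrac1k\,(f',\partial_jq)
\end{equation}
for $f,q\in\cP_k$ and $f',q'\in\cP_{k-1}$. The norm to be used is the dual one,
\[
\|f\|_*=\sup_{q\ne0}\frac{|(f,q)|}{\|q\|}.
\]
It is an $\mathrm O(r)$-invariant Hilbert norm. The same definitions apply to
polynomials with complex coefficients or with values in a Euclidean space.

The first part of the next lemma is an $L^2$ analogue of Kellogg's inequality
\cite{Ke}. It is essential that the constant is $k^2+O(k)$.

\begin{lemma}\label{lem:norm}
For $q\in\cP_k$,
\begin{equation}\label{eq:bern}
\|\partial_jq\|^2\le k(k+r-1)\,\|q\|^2 .
\end{equation}
For $f\in\cP_k$, $f'\in\cP_l$ and $y\in\C^r$,
\[
|f(y)|\le\|f\|_*|y|^k,\qquad \|\partial_jf\|_*\le k\|f\|_*,\qquad
\|ff'\|_*\le e^r\|f\|_*\|f'\|_* .
\]
\end{lemma}

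\begin{proof}
In \eqref{eq:bern} one may take $q$ real, $j=1$ and $r\ge2$. Let $\nabla$ and
$\Delta$ be the gradient and Laplacian of $\Sigma$. On $\Sigma$,
\[
\partial_1q=k\xi_1q+\langle\nabla\xi_1,\nabla q\rangle,\quad
|\nabla\xi_1|^2=\sum_{i\ge2}\xi_i^2,\quad
\Delta\xi_i=-(r-1)\xi_i,\quad \Delta\xi_1^2=2-2r\xi_1^2 .
\]
The function $\xi_iq$ is a sum of spherical harmonics of degree at most $k+1$.
Integration by parts therefore gives
\[
\int\xi_i^2|\nabla q|^2+(r-1)\int\xi_i^2q^2=\int|\nabla(\xi_iq)|^2
\le(k+1)(k+r-1)\int\xi_i^2q^2 .
\]
Summing over $i\ge2$ and using the Cauchy--Schwarz inequality,
\[
\int\langle\nabla\xi_1,\nabla q\rangle^2\le k(k+r)\int(1-\xi_1^2)q^2 .
\]
The cross term in $\|\partial_1q\|^2$ is
$\frac k2\int\langle\nabla\xi_1^2,\nabla q^2\rangle=k\int(r\xi_1^2-1)q^2$. Now
\eqref{eq:bern} follows from the identity
\[
k^2\xi_1^2+k(r\xi_1^2-1)+k(k+r)(1-\xi_1^2)=k(k+r-1).
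\]

The bounds on $f(y)$ and $\partial_jf$ are immediate from \eqref{eq:pair}. For
the product, assume $k\le l$. There is $\mu\in\cP_k$ with
$(f,q)=\int_\Sigma\mu q$ for all $q$, and $\|\mu\|=\|f\|_*$. Thus $f$ is a
superposition of plane waves,
\[
f(y)=\int_\Sigma(\xi\cdot y)^k\mu(\xi)\,d\xi,\qquad
\int_\Sigma|\mu|\le\|f\|_* .
\]
By \eqref{eq:pair}, \eqref{eq:bern} and rotation invariance, multiplication by
$\xi\cdot y$ from $\cP_{i-1}$ to $\cP_i$ has norm at most
$(1+(r-1)/i)^{1/2}\le e^{r/i}$. Since $\sum_{i=l+1}^{l+k}1/i\le1$, this gives
$\|(\xi\cdot y)^kf'\|_*\le e^r\|f'\|_*$. Integrate against $\mu$.
\end{proof}

\subsection{The symbol complex}\label{ss:symbol}
Fix $x\in X$ and omit it from the notation. This subsection uses only the pair
of subspaces $TX\subset E$ and the condition $(*)$.

By \S\ref{ss:CK}, $E$ is ordinary. Let $Z$ be the normal space at $E$ to
$V_n(\cI)$ in $\Gr_n(TS)$. Choose local generators $\varphi$ of $\cI$, and let
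$\Lambda$ be the space of tuples of exterior forms on $E$ of the same length as
$\varphi$. The derivative at $E$ of $P\mapsto\varphi|_P$ has kernel
$T_EV_n(\cI)$, so it identifies $Z$ with a subspace of $\Lambda$. Regard
$\nu^*$ as the annihilator of $TX$ in $E^*$. For $\xi\in\nu^*$ and $w\in W$,
let $D(\xi)w$ be the $Z$-component of the tangent vector
$\xi\otimes w\in\operatorname{Hom}(E,W)$ to the Grassmannian. Then $D$ does not
depend on $\varphi$, and in $\Lambda$ one has
\[
D(\xi)w=\xi\wedge(w\hook\varphi)|_E .
\]
Define $B(\xi):Z\to\Lambda$ by $B(\xi)\zeta=\xi\wedge\zeta$. Let $y$ be
orthonormal coordinates on $\nu$. Substituting $\partial/\partial y$ for $\xi$
gives a complex
\begin{equation}\label{eq:cx}
\cP_{k+1}\otimes W\xrightarrow{\ D\ }\cP_k\otimes Z
\xrightarrow{\ B\ }\cP_{k-1}\otimes\Lambda .
\end{equation}
Elements of the last two spaces are tuples of differential forms on the vector
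space $E$ whose coefficients depend only on $y$. In these terms $B$ is the
exterior derivative.

\begin{lemma}\label{lem:exact}
\textup{(a)} The complex \eqref{eq:cx} is exact for $k\ge1$. For $k=0$ the
image of $D$ is $\{\zeta\in Z:\zeta|_{TX}=0\}$.

\textup{(b)} $\ker B(\xi)=\im D(\xi)$ for every real $\xi\ne0$.

\textup{(c)} The rank of $B(\xi)$ is the same for all complex $\xi\ne0$.
\end{lemma}

\begin{proof}
Everything follows from one claim. \emph{Let
$TX\subseteq E'\subset E''\subseteq E$, where $E'=E''\cap\ker\xi$ is a
hyperplane in $E''$. If $\zeta\in Z$ vanishes on $E'$, then $\zeta$ agrees on
$E''$ with $D(\xi)w$ for some $w\in W$.}

To prove it, represent $\zeta$ as the velocity at $t=0$ of a curve of
$n$-planes with bases $e_1(t),\dots,e_n(t)$. Arrange that at $t=0$ the first
$j$ vectors span $E'$, the first $j+1$ span $E''$, and $\xi(e_{j+1})=1$. Since
$\zeta|_{E'}=0$ and $E'$ is ordinary, the curve
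$E'(t)=\langle e_1(t),\dots,e_j(t)\rangle$ is tangent to $V_j(\cI)$. After
changing the curve of bases by $O(t^2)$, one may assume that $E'(t)$ lies in
$V_j(\cI)$. Since $E'$ is regular, the spaces $H(E'(t))$ form a vector bundle
for small $t$. So $e_{j+1}(t)=v(t)+tw(t)$ with $v(t)\in H(E'(t))$. The forms
$\varphi$ vanish on $E'(t)+\R v(t)$. Differentiating at $t=0$ gives
$\zeta=\xi\wedge(w(0)\hook\varphi)$ on $E''$. The component of $w(0)$ in $E$
contributes nothing, because $E$ is integral. This proves the claim, and the
case $E''=E$ is (b).

(a) Put $E^i=\{y_{i+1}=\dots=y_r=0\}$, so that $E^0=TX$ and $E^r=E$. Let
$f\in\cP_k\otimes Z$ be closed and pull back to zero on $E^0$. The last
condition is automatic if $k\ge1$, and it holds on the image of $D$ if $k=0$.
Suppose that $f$ pulls back to zero on $E^{i-1}$, and put $t=y_i$. If the
pullback to $E^i$ is not zero, write it as $t^lf_l+O(t^{l+1})$, where
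$f_l\ne0$ is a polynomial in $y_1,\dots,y_{i-1}$ with coefficients in
$Z|_{E^i}$. These coefficients vanish on $E^{i-1}$. For $l=0$ this is the
assumption. For $l>0$ it follows from $0=df=l\,t^{l-1}dt\wedge f_l+O(t^l)$. By
the claim, $f_l=D(dt)w$ on $E^i$, for a homogeneous $W$-valued polynomial $w$
of degree $k-l$ in $y_1,\dots,y_{i-1}$. Subtracting $D(t^{l+1}w)/(l+1)$ from
$f$ increases $l$. After finitely many steps $f$ pulls back to zero on $E^i$.
Induction on $i$ proves (a).

(c) Let $\xi,\eta$ be real and independent. The proof of (a) applies with
$\ker\xi\cap\ker\eta$ in place of $TX$, and gives exact complexes of
polynomials in two variables. Transpose them, complexify, and set the first
variable equal to $1$. Every polynomial in one variable comes from a
homogeneous one of positive degree, so
\[
\C[t]\otimes\Lambda^*\xrightarrow{\ B(\xi+t\eta)^{\mathsf T}\ }\C[t]\otimes Z^*
\xrightarrow{\ D(\xi+t\eta)^{\mathsf T}\ }\C[t]\otimes W^*
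\]
is exact. The cokernel of the first map embeds in a free $\C[t]$-module, so it
is free. Hence the rank of $B(\xi+t\eta)$ does not depend on $t\in\C$. Taking
$t=1$ compares any two independent real covectors. Taking $t=i$ covers every
complex covector that is not a multiple of a real one.
\end{proof}

\subsection{Uniform bounds}
Give the spaces in \eqref{eq:cx} the norms $\|\cdot\|_*$. For $k\ge1$ put
$\bar D=D/(k+1)$ and $\bar B=B/k$.

\begin{lemma}\label{lem:sing}
At each $x\in X$, the nonzero singular values of $\bar D$ and $\bar B$ lie in
an interval $[1/C,C]$ that does not depend on $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:pair}, the transposes of $\bar D$ and $\bar B$ are multiplication
by the matrices of linear forms $\sD=D(\xi)^{\mathsf T}$ and
$\sB=B(\xi)^{\mathsf T}$, on homogeneous polynomials with the norm $\|\cdot\|$.
This gives the upper bound. Let $\sA$ be either matrix. It remains to show that
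\begin{equation}\label{eq:low}
\|q\|\le C\|\sA q\|
\end{equation}
for each homogeneous $q$ that is orthogonal to the kernel of $\sA$ in its own
degree. In any fixed degree this holds with some constant, so only large
degrees matter.

Let $b$ be the rank in Lemma~\ref{lem:exact}(c). If $\mu$ is a nonzero
$b\times b$ minor of $\sB$, then the adjugate of the corresponding submatrix,
padded with zeros, is a matrix $s$ with $\sB s\sB=\mu\sB$. These minors have no
common zero in $\C^r\setminus0$. By the Nullstellensatz there are $\ell\ge1$
and polynomial matrices $s_\alpha$, homogeneous of degree $\ell-1$, with
\[
\sB s_\alpha\sB=\xi^\alpha\sB\qquad\text{for all multi-indices with }
|\alpha|=\ell .
\]
They may be taken real. (If $b=0$, take $s_\alpha=0$.) Put
$M_\alpha=s_\alpha\sB$ if $\sA=\sB$, and $M_\alpha=\xi^\alpha-\sB s_\alpha$ if
$\sA=\sD$. In both cases
\begin{equation}\label{eq:M}
\sA M_\alpha=\xi^\alpha\sA,\qquad
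|M_\alpha(\xi)v|\le C|\sA(\xi)v|\quad\text{for all $\xi\in\Sigma$ and all $v$.}
\end{equation}
For $\sA=\sB$ this is clear. For $\sA=\sD$, use $\sD\sB=0$ and note that
$M_\alpha(\xi)$ kills $\im\sB(\xi)$. By Lemma~\ref{lem:exact}, this image
equals $\ker\sD(\xi)$ and has constant dimension on the compact set $\Sigma$.

Let $q$ have degree $k\ge\ell$, and put
$q'=\sum_{|\alpha|=\ell}\frac{\ell!}{\alpha!}M_\alpha\partial^\alpha q$. By
\eqref{eq:M} and Euler's identity, $\sA q'=k(k-1)\cdots(k-\ell+1)\,\sA q$. As
$q$ is orthogonal to the kernel of $\sA$,
\[
k(k-1)\cdots(k-\ell+1)\,\|q\|\le\|q'\|
\le C\sum_{|\alpha|=\ell}\|\sA\,\partial^\alpha q\| .
\]
Since $\sA$ is linear in $\xi$, the difference
$\sA\,\partial^\alpha q-\partial^\alpha(\sA q)$ is a constant linear
combination of derivatives of $q$ of order $\ell-1$. By \eqref{eq:bern}, the
right side is at most $Ck^\ell\|\sA q\|+Ck^{\ell-1}\|q\|$. For large $k$ the
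last term can be absorbed on the left, which proves \eqref{eq:low}.
\end{proof}

For $k\ge1$ and $x\in X$, define $R_k:\cP_k\otimes Z\to\cP_{k+1}\otimes W$ by
letting $R_kf$ be the element of least norm whose image under $D$ is the
orthogonal projection of $f$ to $\im D$. This involves no choice of frames or
of generators.

Near a point $x_0\in X$, choose analytic coordinates centered at $x_0$ and
analytic orthonormal frames for $\nu$, $W$, $Z$ and $\Lambda$.

\begin{lemma}\label{lem:R}
There is a ball about $x_0$ in $\C^p$, independent of $k$, to which every $R_k$
extends holomorphically with operator norm at most $C/(k+1)$.
\end{lemma}

\begin{proof}
Put $\square=\bar D\bar D^*+\bar B^*\bar B$ on $\cP_k\otimes Z$. By exactness,
for real $x$ this operator is invertible and
$R_k=(k+1)^{-1}\bar D^*\square^{-1}$. Lemma~\ref{lem:sing} gives
$\|\square(x_0)^{-1}\|\le C$. In the chosen frames
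$\bar D=\sum_j(k+1)^{-1}\partial_j\otimes D_j(x)$. The matrices $D_j$ are
analytic and do not depend on $k$, while the operators $(k+1)^{-1}\partial_j$
have norm at most $1$ and do not depend on $x$. The operators $\bar D^*$,
$\bar B$ and $\bar B^*$ have the same form. So all four extend holomorphically,
with uniform bounds, to a fixed ball, on which
$\|\square(x)-\square(x_0)\|\le C|x|$. On a smaller fixed ball the Neumann
series inverts $\square(x)$ with a uniform bound.
\end{proof}

\subsection{The formal solution}\label{ss:formal}
Write an $n$-plane $P$ near $E_x$ as $\exp_{E_x}(a+\zeta)$, with $a$ tangent to
$V_n(\cI)$ and $\zeta\in Z_x$. In these coordinates $V_n(\cI)$ is a graph
$\zeta=\gamma_x(a)$ with $\gamma_x(a)=O(|a|^2)$. Put
$F_x(P)=\zeta-\gamma_x(a)$. This is analytic in $(x,P)$, it vanishes exactly
when $P$ is integral, and its derivative at $E_x$ is the projection to $Z_x$.
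Let $F[u](x,y)$ be the value of $F_x$ on the tangent plane to $\Gamma_u$ at
$(x,y)$. The equation to be solved is $F[u]=0$. In local frames,
\begin{equation}\label{eq:F}
F[u]=Du+Q[u],\qquad Q[u]=Q(x;y,u,\partial_xu,\partial_yu).
\end{equation}
Here $Q$ is analytic, and its Taylor series in the last four arguments has no
constant term and no term that is linear in $\partial_yu$ alone. All four
arguments vanish at $y=0$. Therefore the part $Q[u]_k$ of degree $k$ in $y$
depends only on $u_2,\dots,u_k$.

Define global analytic sections $u_2,u_3,\dots$ by
\begin{equation}\label{eq:rec}
u_2=h-R_1Q[u]_1,\qquad u_{k+1}=-R_kQ[u]_k\quad(k\ge2).
\end{equation}
Here $h$ is any analytic section of $\cP_2\otimes W$ with $Dh=0$. For
Theorem~\ref{thm:CK} take $h=0$; other choices will be used in
\S\ref{s:cal}.

The resulting series solves $F[u]=0$ formally. Indeed, let
$v=u_2+\dots+u_k$ and suppose that $F[v]=O(|y|^k)$, as is true for $k=1$ and
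$v=0$. The part of $F[v]$ of degree $k$ is $f=Q[u]_k$. Since $\varphi|_P$
vanishes on the zero set of the submersion $F_x$, one has
$\Gamma_v^*\varphi=\Theta\,F[v]$ in local coordinates. Here $\Theta(x,y)$ is a
smooth matrix that reduces at $y=0$ to the inclusion $Z_x\subset\Lambda_x$.
Hence
\[
\Gamma_v^*\varphi=f+O(|y|^{k+1}).
\]
Because $d\varphi$ lies in the ideal generated by $\varphi$, it follows that
$d\,\Gamma_v^*\varphi=O(|y|^k)$. But the part of $d\,\Gamma_v^*\varphi$ of
degree $k-1$ is $Bf$. So $Bf=0$, and Lemma~\ref{lem:exact}(a) gives $DR_kf=f$.
Thus $Du_{k+1}=-f$ and $F[v+u_{k+1}]=O(|y|^{k+1})$, which completes the
induction.

\subsection{Convergence}\label{ss:conv}
The method of majorants now applies, with Nagumo's weights \cite{Na}. Work on a
ball $\Omega=\{|x|<\epsilon\}\subset\C^p$, $\epsilon\le1$, so small that
Lemma~\ref{lem:R} holds on $\Omega$, that $h$ is holomorphic and bounded on
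$\Omega$, and that $Q$ is holomorphic and bounded on the product of $\Omega$
with a polydisc. Put $\delta(x)=\epsilon-|x|$. For a holomorphic map $f$ from
$\Omega$ to a space of homogeneous polynomials, put
$[f]_j=\sup_\Omega\delta^j\|f\|_*$. Cauchy's estimate on a disc of radius
$\delta(x)/(j+1)$ gives
\begin{equation}\label{eq:nag}
[\partial f/\partial x_i]_{j+1}\le e(j+1)[f]_j .
\end{equation}
Say that a scalar series $\sum f_k$, with $f_k$ of degree $k$ in $y$, is
\emph{majorized} by $\sum b_kt^k$ if $e^r[f_k]_k\le b_k$ for all $k$. By
Lemma~\ref{lem:norm}, this relation respects sums and products.

Put $a_k=(k+1)[u_{k+1}]_k$ and $a(t)=\sum_{k\ge1}a_kt^k$. By
Lemma~\ref{lem:norm} and \eqref{eq:nag}, the components of
\[
y,\quad u,\quad\partial_xu,\quad\partial_yu
\qquad\text{are majorized by}\qquad Ct,\quad Cta,\quad Cta,\quad Ca .
\]
Substitute these into the Taylor series of $Q$, with each coefficient replaced
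by its supremum norm on $\Omega$. By \eqref{eq:rec} and Lemma~\ref{lem:R},
$a_k\le C\bigl[Q[u]_k\bigr]_k$, with an extra constant when $k=1$. So,
coefficient by coefficient,
\[
a(t)\le\Xi\bigl(t,a(t)\bigr),
\]
where $\Xi$ is a convergent power series in two variables with nonnegative
coefficients. The form of $Q$ gives $\Xi(0,0)=\partial_a\Xi(0,0)=0$. By the
implicit function theorem, $\bar a=\Xi(t,\bar a)$ has a convergent solution
with $\bar a(0)=0$. The coefficient of $t^k$ in $\Xi(t,a(t))$ involves only
$a_1,\dots,a_{k-1}$, so induction gives $a_k\le\bar a_k\le C^k$. By
Lemma~\ref{lem:norm},
\[
|u_{k+1}(x,y)|\le C^k\delta(x)^{-k}|y|^{k+1}\qquad(x\in\Omega,\ y\in\C^r).
\]
Thus $u$ converges to a holomorphic function near $(x_0,0)$.

Since $x_0$ was arbitrary, $u$ is analytic and satisfies $F[u]=0$ near the
zero section of $\nu$. On a smaller neighborhood $\Gamma_u$ is an embedding,
and its image is the required $Y$. The recursion \eqref{eq:rec} depends only on
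the metric, $\cI$, $X$, $E$ and $h$. So the germ of $Y$ is invariant under
every isometry that preserves these objects. This proves
Theorem~\ref{thm:CK}.\qed

\rem{The choice of norm}
The Laplacian on $\R^r$ shows why the dual norm is used. If $f\in\cP_k$ is
harmonic, the rotation equivariant solution of $\Delta u=f$ is
$u=|y|^2f/(4k+2r)$. In the norm $\|\cdot\|$ this gains one power of $k$, while
a majorant argument for a nonlinear second order equation needs two. In the
norm $\|\cdot\|_*$, the transpose of $\Delta$ is $(k+1)(k+2)$ times
multiplication by $|\xi|^2$, and that multiplication is an isometry. For
related linear problems, treated by means of Fischer norms, see \cite{ER}.

\section{Torsion-Free Extension}

Identify $L$ with the zero section of $\nu$. The tangent bundle of the total
space of $\nu$ then restricts to $TL\oplus\nu$ along $L$.

\begin{theorem}\label{thm:ext}
Let $G$ be $\SU(m)$, $\Gt$ or $\Spin(7)$. Let $\nu$ be an analytic vector
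bundle of positive rank over $L$, and let $\Phi$ be an analytic $G$-structure
on $TL\oplus\nu$ for which the summands are orthogonal. If $G=\SU(m)$, assume
that $TL$ spans $TL\oplus\nu$ over $\C$.

\textup{(a)} $\Phi$ extends to a torsion-free $G$-structure on a neighborhood
$N$ of $L$ in $\nu$ if and only if the pullback of $\Phi$ to $L$ is closed.

\textup{(b)} Every analytic compatible connection $\nabla$ is the restriction
of the Levi-Civita connection of some torsion-free extension
$(N,\widetilde\Phi)$. This extension can be chosen so that each symmetry of
$(\nu,\Phi,\nabla)$ preserves $N$ and takes $\widetilde\Phi$ to
$\widetilde\Phi$ or $\widetilde\Phi^\dagger$, as it does along $L$.
\end{theorem}

\begin{proof}
Let $M$ be the total space of $\nu$, let $S$ and $\cI$ be as in \S\ref{ss:G},
and let $X\subset S$ be the graph of $\Phi$ over $L$. Suppose that $E$ is an
analytic field of transverse integral $n$-planes along $X$ that contains $TX$.
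Then $X$ is integral, and $(*)$ holds by Proposition~\ref{prop:reg}.
Theorem~\ref{thm:CK} gives an integral manifold $Y$. Near $X$ it is the graph
of a section $\widetilde\Phi$, which is a torsion-free extension of $\Phi$. So
the task is to find $E$.

(a) The condition is clearly necessary. Assume that it holds, so that $X$ is
integral. The transverse $n$-planes containing the tangent space of $X$ over
$x\in L$ form an affine space modeled on $\nu_x^*\otimes\fa$. Restricting
$d\widehat\Phi$ to them defines an affine map to
\[
\{\zeta\in\Lambda^1\wedge\fa:\zeta|_{T_xL}=0\},
\]
with linear part $\xi\otimes a\mapsto\xi\wedge a$. This linear part is onto. To
see this, apply the case $k=0$ of Lemma~\ref{lem:exact}(a) to any transverse
integral $n$-plane at $\Phi(x)$ and its subspace over $T_xL$. There
$W\cong\fa$ and, by \S\ref{ss:G}, $Z=\Lambda^1\wedge\fa$.

It follows that the rank of the linear part and the rank of the restriction of
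$\Lambda^1\wedge\fa$ to $T_xL$ have constant sum. Both are lower
semicontinuous in $x$, so both are constant. The zeros of the affine map
therefore form an analytic affine bundle over $L$. Take $E$ to be an analytic
section of it.

(b) At each point of $L$ there is a unique torsion-free connection
$\widetilde\nabla$ on $TM$ that agrees with $\nabla$ in directions tangent to
$L$ and for which the rays in the fibers have zero initial acceleration. In
coordinates $(x,y)$ with $y$ linear on the fibers, it is given by
\[
\widetilde\nabla_{\partial_{x_i}}=\nabla_{\partial_{x_i}},\qquad
\widetilde\nabla_{\partial_{y_j}}\partial_{x_i}
=\nabla_{\partial_{x_i}}\partial_{y_j},\qquad
\widetilde\nabla_{\partial_{y_j}}\partial_{y_l}=0 .
\]
Let $E$ be its field of horizontal spaces along $X$. These are integral because
$\widetilde\nabla$ is torsion-free, and they contain $TX$ because
$\nabla\Phi=0$. The resulting extension satisfies
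$\widetilde\nabla\widetilde\Phi=0$ along $L$. So its metric is
$\widetilde\nabla$-parallel along $L$, and $\widetilde\nabla$ is its
Levi-Civita connection there.

The metric of $\Phi$ and the normal part of $\nabla$ define an analytic metric
on $M$. Its Levi-Civita connection splits $TS$. The fibers $\GL(n,\R)/G$ of $S$
carry the metric induced by the inner product $\operatorname{tr}(ab^{\mathsf T})$.
Together these give an analytic metric on $S$, which is invariant under
$\dagger$. Each symmetry, followed by $\dagger$ if necessary, acts on $S$ as an
isometry preserving $\cI$, $X$ and $E$. By Theorem~\ref{thm:CK}, the germ of
$\widetilde\Phi$ can be taken to have the stated invariance. Finally, let $N$
be the union of all fiberwise star-shaped open subsets of $\nu$ to which the
germ continues as an analytic section of $S$. The continuations agree on
overlaps, $N$ is invariant, and all the identities persist by analyticity.
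\end{proof}

\rem{Codimension two}
Let $(L^6,\omega)$ be an analytic almost Hermitian manifold with
$d(\omega^2)=0$, and let $\nu$ be its canonical bundle. Then $TL\oplus\nu$ has
an $\SU(4)$-structure whose Cayley form pulls back to $\frac12\omega^2$. By
part (a), a neighborhood of the zero section has a torsion-free
$\Spin(7)$-structure. Reidegeld \cite{Re} proved this for trivial $\nu$ and
raised the question for other bundles.

\section{Calibrated Realization}\label{s:cal}

\begin{theorem}\label{thm:cal}
Fix one of the four geometries of \textup{\S\ref{ss:models}}, and let $(L,g)$
be any oriented analytic Riemannian manifold of dimension $\dim T$. Then
$(L,g)$ embeds isometrically as a calibrated submanifold of a manifold with a
torsion-free $G$-structure.

More precisely, every analytic calibrated datum $(\nu,\Phi,\nabla)$ on $(L,g)$
is induced by a torsion-free $G$-structure on a neighborhood $N$ of $L$ in
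$\nu$. One may require in addition either of the following:

\textup{(a)} every symmetry of the datum acts on $N$, preserving the structure
or taking it to its conjugate;

\textup{(b)} the holonomy group of $N$ is equal to $G$.

\noindent In either case, if $\II=0$, one can arrange that $y\mapsto-y$ is an
isometric involution of $N$ with fixed locus $L$. It takes $(\omega,\Upsilon)$
to $(-\omega,\overline\Upsilon)$ in the special Lagrangian case and $\phi$ to
$-\phi$ in the coassociative case. In the other two cases it preserves the
structure.
\end{theorem}

\begin{proof}
The first assertion follows from the second, applied to the standard datum. A
special Lagrangian plane spans $\C^m$, so Theorem~\ref{thm:ext}(b) applies in
all four cases and gives a realization satisfying (a). If $\II=0$, then
$\nabla$ commutes with $\sigma$. So $y\mapsto-y$ is a symmetry, and its effect
on the forms is the one recorded in \S\ref{ss:models}.

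For (b), repeat the construction with a nonzero $h$ in \eqref{eq:rec}. Identify
$E/TX$ with $\nu$, and $W\cong TS/E$ with the vertical bundle, whose fiber is
$\fa$. Then $D$ becomes the exterior derivative. Let $\mathcal H$ be the space
of homogeneous quadratic maps $h:T^\perp\to\mathfrak{gl}(T)\cdot\Phi_0$ that
are closed as forms on $\R^n$. It is a $K$-module, so it defines an analytic
vector bundle over $L$. Any analytic section of this bundle may be used in
\eqref{eq:rec}, and its value $h\in\mathcal H$ at a chosen point $x_0$ is
arbitrary. Such sections are even in $y$, and $\mathfrak{gl}(T)$ commutes with
$\sigma$. So when $\II=0$ they are invariant under the involution, and so is
the resulting germ.

Inserting $h$ changes $u$, and hence $\widetilde\Phi$, by $h+O(|y|^3)$. The
$1$-jet of the metric along $L$ is unchanged. The curvature at $x_0$ is
therefore
\[
\mathrm{Rm}_0+\rho(h):\Lambda^2\R^n\to\fg ,
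\]
where $\rho$ is linear in $h$ and is given by the linearized curvature operator
of flat space. Since $G$ is connected and contains the holonomy group, it is
enough to find $h$ for which the image of this map generates $\fg$. After
complexification this is a Zariski open condition on $h$. So it suffices to
satisfy it in $\mathcal H_\C$. Replacing $h$ by a large multiple, it even
suffices to find $h\in\mathcal H_\C$ for which the image of $\rho(h)$ generates
$\fg_\C$.

Suppose that $v\in T_\C$ and $w\in T^\perp_\C$ satisfy $v\wedge w\in\fp_\C$.
This means that $w^\flat\wedge(v\hook\Phi_0)=v^\flat\wedge(w\hook\Phi_0)$.
Wedging with $v^\flat$ shows that
\[
h_{v,w}=(w\cdot y)^2\,v^\flat\wedge(v\hook\Phi_0)
\]
is closed, so $h_{v,w}\in\mathcal H_\C$. The corresponding variation of the
metric is $2(w\cdot y)^2v^\flat\otimes v^\flat$. Hence $\rho(h_{v,w})$ is a
fixed nonzero multiple of $(v\wedge w)\otimes(v\wedge w)$.

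Such elements $v\wedge w$ span $\fp_\C$. For $\SU(m)$, the space $\fp_\C$ is
that of traceless symmetric matrices, and it is spanned by the $v\wedge Jv$
with $v\cdot v=0$. In the other cases $\fp_\C$ has codimension $4$ in
$T_\C\otimes T^\perp_\C$. Its projectivization thus meets the Segre variety,
which has dimension $5$ or $6$. Moreover $\fp_\C$ is an irreducible $K$-module,
because $\fg$ is simple and $\fk$ is semisimple. So the $K$-orbit of one
decomposable element spans it.

Choose a basis $v_i\wedge w_i$ of $\fp_\C$ and put $h=\sum_ih_{v_i,w_i}$. The
image of $\rho(h)$ is then $\fp_\C$. It generates $\fg_\C$, since
$\fp+[\fp,\fp]$ is a nonzero ideal of $\fg$.
\end{proof}

\rem{Topology and moduli}
Every smooth manifold admits an analytic structure and an analytic metric. So
every closed oriented smooth $4$-manifold $L$ is a coassociative submanifold of
a manifold with holonomy $\Gt$, and a Cayley submanifold of one with holonomy
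$\Spin(7)$. By McLean's theorem \cite{Mc}, its coassociative deformations form
a smooth family of dimension $b_2^+(L)$. By contrast, the hypothesis of
\cite{Br2} forces $L$ to be spin with $b_2^-+4b_1=5b_2^++4$.

\section{Compact and Complete Ambient Spaces}

It is natural to ask whether $N$ in Theorem~\ref{thm:cal} can be taken closed,
or at least complete, when $L$ is closed.

\begin{theorem}\label{thm:no}
Every closed analytic manifold $L$ of dimension $p\ge2$ has an analytic metric
that is not induced by any minimal immersion into a closed Ricci-flat manifold.
If $L$ is an oriented surface of genus at least $2$, then such a metric is not
induced by any special Lagrangian embedding in a complete Calabi--Yau
$2$-fold.
\end{theorem}

\begin{proof}
Let $J_k$ be the affine space of $k$-jets at $0\in\R^p$ of metrics for which
the standard coordinates are normal. Its dimension tends to infinity with $k$.
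A metric on $L$ and an orthonormal frame determine a point of $J_k$.

Fix a closed manifold $N$, and consider the pairs $(\bar g,f)$ consisting of a
Ricci-flat metric on $N$ and a minimal immersion $f:L\to N$, in the $C^\infty$
topology. Fix one pair $(\bar g_0,f_0)$. By Ebin's slice theorem \cite{Eb},
every nearby pair is equivalent, under diffeomorphisms of $N$ and $L$, to a
nearby pair for which $\operatorname{div}_{\bar g_0}\bar g=0$ and $f$ is a
normal graph over $f_0$. In this gauge the linearized equations are
overdetermined elliptic. Their kernel has some finite dimension $d$. The
difference of two nearby solutions satisfies a linear system whose coefficients
are close to those of the linearization. By the Schauder estimates, for each
$k$ there is a neighborhood of $(\bar g_0,f_0)$ in which the $C^{k+3}$ norm of
such a difference is bounded by a multiple of the norm of its $L^2$ projection
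to the kernel.

The $k$-jets of the metrics $f^*\bar g$ from this neighborhood, taken at all
orthonormal frames, therefore form a Lipschitz image of a relatively compact
subset of a manifold of dimension $d+p(p+1)/2$. For large $k$ this image is
nowhere dense in $J_k$. Countably many such neighborhoods cover the space of
pairs, and there are countably many $N$ up to diffeomorphism. So there are
nowhere dense sets $A_i\subset J_{k_i}$, $i=1,2,\dots$, such that every induced
metric has, for some $i$, all its $k_i$-jets in $A_i$.

Embed $L$ analytically in a cube $(-1,1)^l$. Consider the Banach space of
symmetric $2$-tensors on the cube whose components are power series with
absolutely summable coefficients. Those that restrict to metrics on $L$ form a
nonempty open set $U$. Fix a point of $L$ and a basis of its tangent space.
Orthonormalizing this basis defines maps $U\to J_k$. They are continuous and
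open, because the Banach space surjects onto the $k$-jets of symmetric tensors
on $L$ at that point, and passage to normal coordinates is a submersion on
jets. The preimages of the $A_i$ are thus nowhere dense, and by Baire's theorem
they do not cover $U$. This proves the first assertion.

Now let $L$ be a closed special Lagrangian surface of genus at least $2$ in a
complete Calabi--Yau $2$-fold $N$. It suffices to show that $N$ is compact. Let
$\eta$ be a compactly supported closed $2$-form dual to $L$. Since $L$ is
Lagrangian, $\int\eta\wedge\eta=-\chi(L)>0$. The $L^2$ harmonic part $\eta_H$
of $\eta$ is an $L^2$ limit of forms $\eta-d\alpha_j$ with $\alpha_j$ compactly
supported. So $\int\eta_H\wedge\eta_H>0$, and the self-dual part of $\eta_H$ is
not zero. Its coefficients in the parallel frame
$\omega,\Re\Upsilon,\Im\Upsilon$ are $L^2$ harmonic functions. By two theorems
of Yau \cite{Ya}, such functions on a complete manifold are constant, and a
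complete noncompact manifold with $\mathrm{Ric}\ge0$ has infinite volume. Hence
$N$ is compact.
\end{proof}

\rem{What remains open}
For closed $L$ of dimension at least $3$, these arguments do not decide whether
a complete noncompact ambient space can always be found.

\end{document}
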